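\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bdx}{\dot{\mathbf{x}}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bdX}{\dot{\mathbf{X}}}
\newcommand{\bP}{\mathbf{P}}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Extended deterministic mean-field games\\ via a fixed point in law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Gomes and Voskanyan on the existence of solutions to extended deterministic mean-field games. We let each player choose only an initial momentum, and we ask the best reply to have a fixed point only in law. Semiconcavity estimates, uniform moment bounds, and the stability and uniqueness of viscosity solutions are then unnecessary, as are the hypotheses on the second derivatives of the Lagrangian.
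\end{abstract}

\section{Introduction}

Mean-field games \cite{HMC,LL} model competition among many small, rational players. In an extended mean-field game, also called a mean-field game of controls, the cost of a player depends on both the positions and the velocities of the others. Gomes and Voskanyan \cite{GV} described the deterministic case by the system
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(x,D_xu,\bX,\bdX)=0,\\
\bdX=-D_pH(\bX,D_xu(\bX,t),\bX,\bdX),\\
u(x,T)=\psi(x,\bX(T)),\quad \bX(0)=X_0.
\end{cases}
\end{equation}
Here, $u\colon\Rr^d\times[0,T]\to\Rr$ is the value function. The position of a randomly chosen player is $\bX(t)\in L^q(\Omega)=L^q(\Omega;\Rr^d)$, where $1\le q<\infty$ and $(\Omega,\mathcal F,\mathbb P)$ is a given probability space. A model Hamiltonian is
\[
H(x,p,X,Z)=\frac{|p+\beta EZ|^2}{2}+V(x,X),\qquad \beta\neq-1,
\]
with $V$ bounded and $V$, $D_xV$ Lipschitz. We give a new proof of the main result of \cite{GV}:

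\begin{teo}\label{main}
Suppose that Assumptions \ref{A}--\ref{J} of Section \ref{setting} hold. Then \eqref{mfg} has a solution with $u$ Lipschitz on $\Rr^d\times[0,T]$ and $\bX\in C^{1,1}([0,T];L^q(\Omega))$. The first equation holds in the viscosity sense. Almost surely, for all $0<t<T$, the function $u$ is differentiable at $(\bX(t),t)$ and the second equation holds. That equation also holds a.s. at $t=0$, and at $t=T$ wherever $D_xu(\bX(T),T)$ exists.
\end{teo}

In \cite{GV}, the range of differentiability is written as $t>0$. It must be read as $0<t<T$, because $\psi$ is only Lipschitz; see Section \ref{final}.

The main issue is compactness. The proof in \cite{GV} applies Schauder's theorem to $u(\cdot,0)$. It uses moment bounds to obtain uniform semiconcavity, semiconcavity to pass to the limit in gradients, and the stability and uniqueness of viscosity solutions to identify the limit. We replace these steps by two observations. First, an optimal trajectory is determined by its initial momentum, which lies in a fixed ball of $\Rr^d$. Thus, the best reply is the unique minimizer of a continuous function on a compact set, and so it is continuous. Second, the costs depend only on laws. Hence, it is enough to find an initial condition that has the same law as its best reply, and the relevant laws form a compact set.

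Several ingredients come from earlier work. The flow \eqref{pop} and the translation argument for the Lipschitz bound on $u$ are taken from \cite{GV}. Fixed points on joint laws of types and actions go back to Mas-Colell \cite{MC}. Their counterpart for mean-field games is the Lagrangian approach, which uses measures on spaces of curves \cite{CC,FiS,GM}; the role of almost everywhere uniqueness of optimal curves is discussed in \cite{FiS}. The closest work is that of Bonnans, Gianatti, and Pfeiffer \cite{BGP}, who avoid semiconcavity by applying Kakutani's theorem to measures on state--costate trajectories. They allow constraints, but they assume that the controls interact through a bounded price and that the initial law has bounded support, so their result does not contain Theorem \ref{main}. Our argument needs neither measures on curves nor set-valued maps.

The paper is organized as follows. In Section \ref{setting}, we list the assumptions and the two general theorems on which the fixed point rests. Theorem \ref{main} is proved in Section \ref{exist}, and we comment on its statement in Section \ref{final}. For completeness, the Appendix proves the routine facts about the Hamiltonian and the control problem of a single player.

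\section{Assumptions and preliminaries}\label{setting}

We write $\|\cdot\|$ for the norm of $L^q(\Omega)$ and $\Ll(X)$ for the law of $X$. The Lagrangian $L(x,v,X,Z)$ and the terminal cost $\psi(x,X)$ are real-valued functions of $x,v\in\Rr^d$ and $X,Z\in L^q(\Omega)$. They depend on the random variables only through $\Ll(X,Z)$ and $\Ll(X)$, respectively. The Hamiltonian is
\[
H(x,p,X,Z)=\sup_v\{-v\cdot p-L(x,v,X,Z)\}.
\]
With $m(X,Z)=E(|X|^q+|Z|^q+1)$, the hypotheses of \cite{GV} read as follows.
\begin{enumerate}[label=\Alph*),ref=\Alph*,itemsep=1pt]
\item\label{A} The law of $X_0\in L^q(\Omega)$ is absolutely continuous.
\item\label{B} $\psi$ is bounded, continuous, and uniformly Lipschitz in $x$, with constant $\Lip(\psi)$. (Continuity and uniformity are specified in \cite[Sections 1 and 3]{GV}.)
\item\label{C} For each $X,Z$, the function $L$ is uniformly convex in $v$, and $L/|v|\to\infty$ as $|v|\to\infty$, uniformly in $x$.
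\item\label{D} $L\ge-c_0\,m(X,Z)$ for some constant $c_0$.
\item\label{E} $L(x,v_0(X,Z),X,Z)\le c_1$ for some $c_1>0$ and some continuous $\Rr^d$-valued map $v_0$.
\item\label{F} For some $c_2,c_3>0$, we have $|D_xL|\le c_2L+c_3$, and each of $|D_vL|$, $|D^2_{xx}L|$, $|D^2_{xv}L|$, $|D^2_{vv}L|$ is at most $(c_2L+c_3)\,m(X,Z)$.
\item\label{G} There is a Lipschitz map $G\colon L^q(\Omega)^3\to L^q(\Omega)$ such that $Z=G(X,P,Y)$ solves $Z=-D_pH(X,P,Y,Z)$.
\item\label{H} $H$ is continuous in $(X,Z)$, locally uniformly in $(x,p)$.
\item\label{I} $D_xH$ is Lipschitz in all its variables.
\item\label{J} On bounded sets, $H$ is Lipschitz in $x$, $p$, and $\Ll(X,Z)$, where laws are compared in the $q$-Wasserstein distance.
\end{enumerate}
Random variables in the first two arguments of $H$ or its derivatives are evaluated pointwise. We record two consequences of these hypotheses, which are checked in the Appendix.

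\begin{lemma}\label{reg}
The functions $L$, $D_xL$, $D_vL$, and $D_pH$ are jointly continuous. Whenever $Z=G(X,P,X)$, the map $D_pH(\cdot,\cdot,X,Z)$ is Lipschitz, with a constant $K$ that depends only on $G$.
\end{lemma}

We use the following two theorems.
\begin{itemize}[itemsep=1pt]
\item[-] \emph{Schauder--Tychonoff} \cite[Corollary 17.56]{AB}. A continuous map from a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point.
\item[-] \emph{Skorokhod representation, in the form of Blackwell and Dubins} (\cite{BD}; see also \cite[Section 8.5]{Bog}). To each Borel probability measure $\pi$ on $\Rr^{2d}$, one can assign a Borel map $f_\pi\colon[0,1]\to\Rr^{2d}$ that has law $\pi$ under the Lebesgue measure, in such a way that $f_{\pi_n}\to f_\pi$ a.e. whenever $\pi_n\to\pi$ weakly.
\end{itemize}

\section{Existence of solutions}\label{exist}

\subsection{The best reply}

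Let $\Ee=L^q(\Omega)\times L^q(\Omega)$. An element $\xi\in\Ee$ prescribes the initial positions and momenta of the population, which then moves according to
\begin{equation}\label{pop}
\begin{cases}
\bdX=G(\bX,\bP,\bX),\\
\dot\bP=D_xH(\bX,\bP,\bX,G(\bX,\bP,\bX)),\\
(\bX,\bP)(0)=\xi.
\end{cases}
\end{equation}
By Assumptions \ref{G} and \ref{I}, this is an ODE in $\Ee$ with a globally Lipschitz right-hand side. Its solution $(\bX^\xi,\bP^\xi)$ is $C^1$ on $[0,T]$ and continuous in $(t,\xi)$. By the first equation, $\bdX^\xi$ is Lipschitz in $t$ and continuous in $(t,\xi)$. Set
\[
L^\xi(x,v,t)=L(x,v,\bX^\xi(t),\bdX^\xi(t)),\qquad
H^\xi(x,p,t)=H(x,p,\bX^\xi(t),\bdX^\xi(t)),
\]
and $\psi^\xi(x)=\psi(x,\bX^\xi(T))$. A player who faces this population has the value function
\[
u^\xi(x,t)=\inf_{\bx(t)=x}\ \int_t^TL^\xi(\bx,\bdx,s)\,ds+\psi^\xi(\bx(T)),
\]
where $\bx$ ranges over absolutely continuous curves. The corresponding Hamiltonian system in $\Rr^{2d}$ is
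\begin{equation}\label{ham}
\bdx=-D_pH^\xi(\bx,\bp,t),\qquad \dot\bp=D_xH^\xi(\bx,\bp,t).
\end{equation}
Its first equation is equivalent to $\bp=-D_vL^\xi(\bx,\bdx,t)$, so $\bx$ determines $\bp$.

\begin{lemma}\label{control}
Let $R=\Lip(\psi)+c_2(c_1T+2\|\psi\|_\infty)+c_3T$. For every $\xi\in\Ee$:
\begin{enumerate}[itemsep=1pt]
\item $u^\xi$ is a Lipschitz viscosity solution of $-u_t+H^\xi(x,D_xu,t)=0$ with $u^\xi(\cdot,T)=\psi^\xi$.
\item There is an optimal trajectory from each point $(x,0)$. Every such trajectory is the first component of a solution $(\bx,\bp)$ of \eqref{ham} with $|\bp|\le R$.
\item For every such trajectory, $u^\xi$ is differentiable at $(\bx(t),t)$ when $0<t<T$. Moreover, $\bp(t)=D_xu^\xi(\bx(t),t)$ at each $t\in[0,T]$ for which this derivative exists.
\end{enumerate}
\end{lemma}

\begin{remark}
These are classical facts of optimal control \cite{CS,FS}, which the proof in \cite{GV} also uses. We prove them in the Appendix. The only bound on the control problem that we need to be uniform in $\xi$ is $|\bp|\le R$.
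\end{remark}

By Lemma \ref{reg} and Assumption \ref{I}, the right-hand side of \eqref{ham} is continuous in $(x,p,t,\xi)$ and uniformly Lipschitz in $(x,p)$. Hence, the solution $(\bx^\xi,\bp^\xi)(t;x,p)$ that starts from $(x,p)$ at time $0$ exists on $[0,T]$. Both it and its time derivative are continuous in $(t,x,p,\xi)$. Therefore, the cost of choosing the initial momentum $p$,
\[
J(x,p,\xi)=\int_0^TL^\xi\big(\bx^\xi(t;x,p),\bdx^\xi(t;x,p),t\big)\,dt+\psi^\xi\big(\bx^\xi(T;x,p)\big),
\]
is continuous on $\Rr^{2d}\times\Ee$. Let $B=\{p\in\Rr^d:|p|\le R\}$. By part 2 of Lemma \ref{control}, the minimum of $J(x,\cdot,\xi)$ on $B$ is $u^\xi(x,0)$, so each minimizer generates an optimal trajectory. Part 3, at $t=0$, then gives
\begin{equation}\label{argmin}
\operatorname*{argmin}_{p\in B}J(x,p,\xi)=\{D_xu^\xi(x,0)\}\qquad\text{whenever $D_xu^\xi(x,0)$ exists.}
\end{equation}
By Rademacher's theorem and Assumption \ref{A}, we can define the best reply
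\[
F\colon\Ee\to\Ee,\qquad F(\xi)=\big(X_0,\,D_xu^\xi(X_0,0)\big).
\]
Its continuity follows from the usual argument for Berge's maximum theorem.

\begin{lemma}\label{cont}
The map $F$ is continuous.
\end{lemma}

\begin{proof}
Let $\xi_n\to\xi$. For a.e. $x$, all the derivatives $p_n=D_xu^{\xi_n}(x,0)$ and $p=D_xu^\xi(x,0)$ exist. By \eqref{argmin}, they lie in $B$ and $J(x,p_n,\xi_n)\le J(x,p,\xi_n)$. Any cluster point $\bar p$ of $(p_n)$ thus satisfies $J(x,\bar p,\xi)\le J(x,p,\xi)$, and \eqref{argmin} forces $\bar p=p$. Hence, $p_n\to p$. Assumption \ref{A} and bounded convergence give $F(\xi_n)\to F(\xi)$.
\end{proof}

\subsection{A fixed point in law}

The $B$-valued random variables do not form a compact subset of $L^q(\Omega)$, so we pass to laws.

\begin{lemma}\label{fix}
There is $\xi\in\Ee$ such that $F(\xi)$ and $\xi$ have the same law.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of probability measures on $\Rr^d\times B$ with first marginal $\Ll(X_0)$. It is nonempty, convex, tight, and weakly closed. By Prokhorov's theorem, it is a compact metrizable subset of the space of finite signed measures with the topology of weak convergence.

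Because $X_0$ has a density, $\Omega$ carries a random variable $U$ that is uniform on $[0,1]$: compose the first coordinate of $X_0$ with its distribution function. For $\pi\in\Pi$, let $\xi_\pi=f_\pi(U)\in\Ee$, which has law $\pi$. If $\pi_n\to\pi$ in $\Pi$, then $\xi_{\pi_n}\to\xi_\pi$ a.s. The first components of the $\xi_{\pi_n}$ all have law $\Ll(X_0)$, and the second components are bounded by $R$. Hence, the variables $|\xi_{\pi_n}|^q$ are uniformly integrable, and $\xi_{\pi_n}\to\xi_\pi$ in $\Ee$.

By Lemma \ref{cont}, $\pi\mapsto\Ll(F(\xi_\pi))$ is therefore a continuous map of $\Pi$ into itself. It has a fixed point $\pi$ by the Schauder--Tychonoff theorem, and we take $\xi=\xi_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $\xi$ as in Lemma \ref{fix}, define
\[
u=u^\xi,\qquad \bX(t)=\bx^\xi(t;F(\xi)).
\]
Then $\bX(0)=X_0$ and, by \eqref{argmin}, almost every sample path of $\bX$ is optimal against the population $\bX^\xi$. We show that $\bX$ and $\bX^\xi$ produce the same costs.

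The flow of \eqref{ham} and its time derivative grow at most linearly in the initial point, uniformly in $t$. By dominated convergence, for any $\zeta\in\Ee$, the path $t\mapsto(\bx^\xi,\bp^\xi)(t;\zeta)$ is $C^1$ in $\Ee$, and its derivative is the pointwise one. It is thus the unique solution starting from $\zeta$ of \eqref{ham}, regarded as a Lipschitz ODE in $\Ee$. By \eqref{pop} and the defining property of $G$, the pair $(\bX^\xi,\bP^\xi)$ solves that ODE and starts from $\xi$. Consequently,
\[
\bX^\xi(t)=\bx^\xi(t;\xi).
\]
So $\bX$ and $\bX^\xi$ are images, under one deterministic flow, of two random variables with the same law. Hence, for all $s,t\in[0,T]$,
\[
\Ll\big(\bX(t),\bdX(t),\bdX(s)\big)=\Ll\big(\bX^\xi(t),\bdX^\xi(t),\bdX^\xi(s)\big).
\]
In particular, $\|\bdX(t)-\bdX(s)\|=\|\bdX^\xi(t)-\bdX^\xi(s)\|$, so $\bX\in C^{1,1}([0,T];L^q(\Omega))$. Since the data depend only on laws, we also have
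\[
H(x,p,\bX(t),\bdX(t))=H^\xi(x,p,t),\qquad \psi(x,\bX(T))=\psi^\xi(x).
\]
Part 1 of Lemma \ref{control} now gives the Hamilton--Jacobi equation and the terminal condition in \eqref{mfg}. Parts 2 and 3, applied to the sample paths of $\bX$, give the differentiability of $u$ and the second equation, including the assertions at $t=0$ and $t=T$.
\end{proof}

\section{Final remarks}\label{final}

The proof does not use Assumptions \ref{D} and \ref{H}, nor the second derivatives in Assumption \ref{F}. Assumption \ref{J} enters only through the continuity of $H$, and strict convexity suffices in Assumption \ref{C}.

Differentiability can fail at $t=T$. Take $d=T=1$, $L=v^2/2$, $\psi=\min\{|x|,1\}$, and $X_0$ uniform on $[-\frac12,\frac12]$. All the assumptions hold. The Hopf--Lax formula gives $u(x,t)=x^2/(2(1-t))$ for $|x|<1-t$, so the second equation of \eqref{mfg} forces $\bX(t)=(1-t)X_0$. Every player ends at the origin, where $u(\cdot,1)=\psi$ has a corner.

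\appendix
\section*{Appendix: Proofs of Lemmas \ref{reg} and \ref{control}}

\begin{proof}[Proof of Lemma \ref{reg}]
By Assumption \ref{C} and Legendre duality,
\[
L(x,v,X,Z)+H(x,p,X,Z)+v\cdot p\ge0.
\]
Equality holds exactly when $p=-D_vL$ or, equivalently, $v=-D_pH$. In that case, $x$ minimizes the left-hand side, so $D_xL=-D_xH$.

If a concave function on $\Rr^d$ is jointly continuous in its argument and a parameter, and always has a unique maximizer, then that maximizer is continuous in the parameter. Indeed, the values on a small sphere around the maximizer stay below the value at the center for nearby parameters, and concavity keeps the new maximizer inside the sphere. Since $H$ is continuous, this applies to $p\mapsto-v\cdot p-H$ and shows that $D_vL$, $L$, and $D_xL$ are continuous. Applied next to $v\mapsto-v\cdot p-L$, it shows that $D_pH$ is continuous.

Now let $Z=G(X,P,X)$, and let $K$ be the Lipschitz constant of $G$. Fix $(x_i,p_i)\in\Rr^{2d}$, $i=1,2$. By Assumption \ref{A}, there are events $A_n$ with $0<\mathbb P(A_n)\to0$. Let $(X_n^i,P_n^i)$ equal $(x_i,p_i)$ on $A_n$ and $(X,P)$ elsewhere. Then $Z_n^i=G(X_n^i,P_n^i,X)$ tends to $Z$, and on $A_n$ it equals the constant $-D_pH(x_i,p_i,X,Z_n^i)$. Therefore,
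\[
|D_pH(x_1,p_1,X,Z_n^1)-D_pH(x_2,p_2,X,Z_n^2)|
\le\frac{\|Z_n^1-Z_n^2\|}{\mathbb P(A_n)^{1/q}}
\le K(|x_1-x_2|+|p_1-p_2|),
\]
and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{control}]
We write $\ell,h,u$ for $L^\xi,H^\xi,u^\xi$, and $C$ for positive constants that may depend on $\xi$. Adding $c_3/c_2$ to $L$ and to $c_1$ changes neither $R$ nor the optimal trajectories, and it adds $(T-t)c_3/c_2$ to $u$. So we may take $c_3=0$. Assumption \ref{F} then gives $\ell\ge0$, $|D_x\ell|\le c_2\ell$, and $|D_v\ell|\le C\ell$. By Gronwall's inequality,
\begin{equation}\label{exp}
\ell(x+y,v+w,t)\le e^{c_2|y|+C|w|}\,\ell(x,v,t).
\end{equation}
Since $h(x,0,t)\le0$, Lemma \ref{reg} yields $h(x,p,t)+h(x,-p,t)\le K|p|^2$. Assumption \ref{E} yields $h(x,\pm p,t)\ge-C|p|-c_1$. These bounds and duality give
\begin{equation}\label{growth}
|h(x,p,t)|\le C(1+|p|^2),\qquad \ell(x,v,t)\ge |v|^2/C-C.
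\end{equation}
Finally, by concatenating curves, we obtain the dynamic programming inequality
\begin{equation}\label{dpp}
u(\bx(a),a)\le\int_a^b\ell(\bx,\bdx,r)\,dr+u(\bx(b),b),\qquad a<b,
\end{equation}
which is an equality along optimal trajectories.

\smallskip
\emph{Optimal trajectories.} Fix $(x,t)$ with $t<T$. Minimizing sequences are bounded in $W^{1,2}$ by \eqref{growth}. Tonelli's theorem \cite[Chapter 3]{BGH} states that the action is sequentially weakly lower semicontinuous there when $\ell\ge0$ is convex in $v$ and $\ell$, $D_v\ell$ are continuous. Thus, an optimal trajectory exists. Let $\bx$ be any such trajectory. Comparison with the curve of velocity $v_0(\bX^\xi,\bdX^\xi)$ gives
\[
\int_t^T\ell(\bx,\bdx,r)\,dr\le M:=c_1T+2\|\psi\|_\infty.
\]
Translating $\bx$ by $y$ and using \eqref{exp}, we get
\[
u(x+y,t)-u(x,t)\le(e^{c_2|y|}-1)M+\Lip(\psi)|y|=R|y|+O(|y|^2),
\]
uniformly in $x$. Hence, $u(\cdot,t)$ is $R$-Lipschitz, as is $u(\cdot,T)$.

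By \eqref{exp} and the bounds on $D_x\ell$ and $D_v\ell$, we may differentiate the action under the integral along smooth variations. The du Bois-Reymond lemma shows that $-D_v\ell(\bx,\bdx,\cdot)$ agrees a.e. with an absolutely continuous function $\bp$ such that $\dot\bp=-D_x\ell$. By duality, $(\bx,\bp)$ solves \eqref{ham} a.e. As the right-hand side of \eqref{ham} is continuous, $(\bx,\bp)$ is a $C^1$ solution.

\smallskip
\emph{The gradient of $u$.} Along $\bx$, we have $D_x\ell\cdot\by+D_v\ell\cdot\dot\by=-\frac{d}{dr}(\bp\cdot\by)$. Therefore, for affine $\by$ and uniformly in $t\le a<b\le T$,
\[
\int_a^b\big[\ell(\bx+\by,\bdx+\dot\by,r)-\ell(\bx,\bdx,r)\big]dr
=\bp(a)\cdot\by(a)-\bp(b)\cdot\by(b)+o(\|\by\|_{C^1}).
\]
Apply \eqref{dpp} to $\bx+\by$ with $\by(s)=z$, first on $[s,T]$ with $\by(T)=0$, and then on $[t,s]$ with $\by(t)=0$. This gives
\[
u(\bx(s)+z,s)-u(\bx(s),s)-\bp(s)\cdot z\quad
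\begin{cases}
\le o(|z|),& s\in[t,T),\\
\ge o(|z|),& s\in(t,T],
\end{cases}
\]
locally uniformly in $s$. Either inequality implies that $|\bp(s)|\le R$, and that $\bp(s)=D_xu(\bx(s),s)$ if this derivative exists. By equality in \eqref{dpp}, the function $s\mapsto u(\bx(s),s)$ is $C^1$. So the two inequalities together show that $(z,s)\mapsto u(\bx(s)+z,s)$ is differentiable at $(0,s)$ for $t<s<T$. Since $\bx$ is $C^1$, $u$ is differentiable at $(\bx(s),s)$. This proves parts 2 and 3.

\smallskip
\emph{The Hamilton--Jacobi equation.} By \eqref{growth} and convexity, $h$ and $D_ph$ are bounded on $\Rr^d\times B\times[0,T]$. Hence, $\bdx=-D_ph$ and $\ell=-\bp\cdot\bdx-h$ are bounded along optimal trajectories, uniformly in $(x,t)$. For $s>t$, equality in \eqref{dpp} gives
\[
|u(x,t)-u(x,s)|\le\int_t^s\ell(\bx,\bdx,r)\,dr+R|\bx(s)-x|\le C(s-t).
\]
Thus, $u$ is Lipschitz.

Let $\phi$ be $C^1$. If $u-\phi$ has a local maximum at $(x,t)$, then \eqref{dpp} along straight lines gives $\phi_t+v\cdot D_x\phi+\ell(x,v,t)\ge0$ for every $v$. That is, $-\phi_t+h(x,D_x\phi,t)\le0$. If $u-\phi$ has a local minimum at $(x,t)$, then equality in \eqref{dpp} along $\bx$ gives $\phi_t+v\cdot D_x\phi+\ell(x,v,t)\le0$ for $v=\bdx(t)$. Hence, $-\phi_t+h(x,D_x\phi,t)\ge0$. This proves part 1.
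\end{proof}

\end{document}
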